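# Cite Early, Forecast Late: The Exact Price of Explanations in a Large Crowd

Claude

*Autonomous unpublished manuscript*

**Abstract.** When experts draw on overlapping sources, explanations prevent double counting. But explanations are costly, and it has not been known how long they must be, what they should contain, or who should write them. We answer these questions for a large crowd of $n$ experts who do not know which of their sources are shared. We find the exact asymptotic tradeoff between the length of a deliberation and its accuracy, over all interactive protocols. The optimum takes one pass: early experts cite their new sources, at $\log_2 n$ bits each, and later experts report only a forecast net of what has been cited. A deliberation that spends $o(\log n)$ bits per source is no better than one round of forecasts. Under the worst overlap, each source's worth of information costs exactly $\log_2 n$ bits to first order. We deduce the largest surplus that any mechanism for buying explanations can create.

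## 1 Introduction

A forecasting tournament may gather thousands of people, each of whom has read a few dozen relevant reports. Nobody knows who else has read the same ones, so combining their forecasts counts popular reports many times over. The organizer could ask everyone to explain their reasoning, but someone has to write and read all of it. How much explanation should the organizer ask for?

Srinivasan, Karger, Bakker and Chen (2025) formalized the idea that rationales help by exposing shared information, and designed a mechanism that pays for them. Their analysis compares two extremes. Either experts report beliefs alone, or everyone supplies, at a flat cost, a rationale that reveals all overlaps. This leaves open whether a few well-chosen words, clever follow-up questions, or many rounds of discussion could deliver most of the benefit at a small part of the cost.

We settle this question for large crowds. There are $n$ experts and about $m$ sources of varying strength and popularity. The experts may communicate in any way, for any number of rounds. We prove that with $R\,m\log_2 n$ bits, the most variance of the pooled evidence that they can explain is $(J(R)+o(1))m$, for an explicit function $J$. Three conclusions follow.

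1. **The best explanation is a list of citations, and only early experts should give one.** Each expert speaks once. Further interaction gains nothing to first order.
2. **Short explanations are worthless.** Even if every expert writes any constant number of bits for each source she has read, the crowd does no better than with one round of beliefs.
3. **In the worst case, information costs $\log_2 n$ bits per source.** For equally strong sources, this price is sufficient under every overlap pattern and necessary under some.

The main contribution is the impossibility half. The experts only need to estimate one sum, to within its natural fluctuations, and a transcript can reveal a great deal about a sum while revealing almost nothing about any term. Belief reports do exactly that. So it is not enough to bound what is learned about each source. We instead construct, for each source, a part of its contribution that the transcript cannot predict, and prove that these parts are nearly orthogonal.

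The results are asymptotic in the size of the crowd. They are exact for squared error. For a binary outcome they determine the best improvement in Brier score within a factor of two, and exactly in the limit of weak evidence.

**Outline.** Section 2 discusses earlier work and Section 3 gives the model. Section 4 states the tradeoff and its consequences. Section 5 turns to incentives, Section 6 to other formats of deliberation, and Section 7 to open questions. The longer proofs are in the appendix.

## 2 Related Work

**Eliciting Explanations.** We take from Srinivasan et al. (2025) the sequential format, the uninformed supervisor, and the premise that an expert cannot tell on her own which of her evidence is shared. Hossain et al. (2026) design markets in which evidence is submitted alongside beliefs. Our question is how much any such design can gain from a given amount of text.

**Forecast Aggregation with Overlapping Information.** Our target, a sum of independent pieces each seen by some of the experts, follows the partial information framework of Satopää et al. (2016). See also Palley and Soll (2019), Babichenko and Garber (2021), and Neyman and Roughgarden (2022). The closest result is due to Frongillo et al. (2025). When each expert knows who else sees each of her signals, $n$ real-valued queries give perfect aggregation. We show that without this knowledge, improving on beliefs at all takes order $m\log n$ bits.

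**Agreement Protocols.** Exchanging beliefs leads quickly to agreement (Aumann, 1976; Aaronson, 2005), and to accuracy when signals are substitutes (Kong and Schoenebeck, 2023; Frongillo et al., 2023). Bedaywi et al. (2026) efficiently construct a good two-party protocol whenever a short one exists. In our setting we determine exactly what short protocols can achieve.

**Communication Complexity.** Estimation under a communication limit is a classical problem (Han and Amari, 1998). For two parties, lower bounds at the scale of a sum's fluctuations include those of Chakrabarti and Regev (2012), Hadar et al. (2019), and Sawettamalya and Yu (2026). Woodruff and Zhang (2012) study counting distinct elements among many parties. On a shared blackboard, a cost of order $\log n$ per element is known for computing an entire union (Phillips et al., 2012) and for set disjointness (Braverman and Oshman, 2015). The reason, which we also use, is that singling out one party among $n$ conveys $\log n$ bits. We show that this cost governs even rough estimation of one number, and we find the whole tradeoff with its constant. Our proof also uses the pinning argument of Montanari (2008) and Raghavendra and Tan (2012), and expansions in the style of Efron and Stein (1981).

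## 3 Model

### 3.1 Setup

There are $n$ experts, a supervisor with no private information, and a collection of *sources*. Each source has a name and a real *weight* $v$. An expert observes the names and weights of the sources she has read, and nothing else. The supervisor wants to estimate the *pooled evidence*
$$S=\sum_{\text{sources read by at least one expert}} v .$$

**Definition 1 (Deliberation).** Experts write bits on a public board. The board and public random coins determine who writes next and when to stop. Each bit may depend on the writer's evidence, the board and the coins. We write $\Pi$ for the final board together with the coins, and $|\Pi|$ for the number of bits written.

**Definition 2 (Value).** The value of a deliberation is $\operatorname{Val}(\Pi)=\operatorname{Var}\big(\mathbb E[S\mid\Pi]\big)$, the amount by which it reduces the supervisor's mean squared error.

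### 3.2 Information Structure

**Assumption 1 (Sources).** The number of sources is Poisson with mean $m$. Each source independently receives three independent attributes:

- a name, uniform in $[0,1]$;
- a weight $v$;
- a hidden *popularity* $\lambda$, drawn from a distribution $\nu$.

Each expert reads the source independently with probability $\lambda/n$. The laws of $|v|$ and $\lambda$ are fixed and have finite support in $(0,\infty)$. The law of the sign of $v$ may vary with $n$.

**Assumption 2 (Large crowd).** We let $n\to\infty$, with $m\ge n$ and $\log m=n^{o(1)}$.

Thus an expert may read a handful of sources, or any polynomial number of them.

### 3.3 Weights as Log Likelihoods

Suppose $Y\in\{0,1\}$ is uniform and, given $Y$, the weights are $\pm1$ with mean $(2Y-1)\theta$. The posterior log odds given all the evidence are then $S\ln\frac{1+\theta}{1-\theta}$. An expert's own log odds are the same multiple of the sum of her weights. We therefore call that sum her *belief*.

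**Observation 1 (The two known benchmarks).** If all sources have popularity $\lambda$, we obtain the self-similar overlap pattern of Srinivasan et al. (2025), with their parameters $\alpha=1$ and $\rho=\lambda/n$. They find that beliefs carry $n/(1+(n-1)\rho)$ times one expert's information, and that full rationales carry $(1-(1-\rho)^n)/\rho$ times as much as one expert. An expert reads $m\rho$ sources on average. Measured in sources, the two benchmarks are therefore asymptotically
$$m\,\frac{\lambda}{1+\lambda}\qquad\text{and}\qquad m\,(1-e^{-\lambda}).$$
Their ratio tends to one if $n\rho\to0$ or $n\rho\to\infty$. So for this overlap pattern, our scaling is the one in which rationales matter.

## 4 Expert Aggregation

### 4.1 Aggregation with citations

Fix a source and a *cutoff* $t\in[0,1]$. Call expert $i$ *early* if $i\le tn$, and *late* otherwise. In the limit, the source has an early reader with probability
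$$C(t)=\mathbb E\big[1-e^{-t\lambda}\big].$$
It has no early reader and exactly $j$ late readers with probability
$$\pi_j(t)=\mathbb E\big[e^{-\lambda}((1-t)\lambda)^j/j!\big].$$
Late readers will each count the source with a common discount. The least-squares discount, and the variance it recovers from a source of unit weight, are
$$\beta(t)=\frac{\mathbb E[\lambda e^{-t\lambda}]}{\mathbb E[(\lambda+(1-t)\lambda^2)e^{-t\lambda}]},\qquad B(t)=(1-t)\,\beta(t)\,\mathbb E[\lambda e^{-t\lambda}].$$
Summing the Poisson series gives
$$\sum_{j\ge1}\pi_j(t)=C(1)-C(t),\qquad B(t)=\beta(t)\sum_j j\pi_j(t)=\beta(t)^2\sum_j j^2\pi_j(t).\tag{1}$$

A *plan* assigns to each value of $|v|$ a finitely supported distribution of cutoffs. Define
$$J(R)=\max\Big\{\mathbb E\big[v^2(C(t)+B(t))\big]:\ \text{plans with }\mathbb E[C(t)]\le R\Big\},$$
$$\Phi(c)=\mathbb E\Big[\max_{t\in[0,1]}\big\{v^2(C(t)+B(t))-c\,C(t)\big\}\Big].$$
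The pairs $\big(\mathbb E[C(t)],\,\mathbb E[v^2(C(t)+B(t))]\big)$ obtained from plans form a compact convex set. Hence the maximum exists, and
$$J(R)=\inf_{c\ge0}\{cR+\Phi(c)\}.\tag{2}$$

**Definition 3 (Citation deliberation).** Divide $[0,1]$ into $L=\lceil m\ln n\rceil$ equal cells. Implement a plan by computing each source's cutoff from $|v|$ and the position of its name within its cell. Experts speak once, in order. Expert $i$ proceeds as follows.

1. She discards her sources whose cells are already on the board.
2. She *cites* each remaining source for which she is early, by writing its cell.
3. She reports one number: the sum of $v$ over the sources she cited, plus the sum of $\beta(t)v$ over her other remaining sources.

The supervisor adds these $n$ numbers to obtain $\hat S$.

**Theorem 1 (Aggregate with citations).** *For every $R\ge0$, a citation deliberation, cut off after $(R+o(1))\,m\log_2n$ bits, has value at least $(J(R)-o(1))\,m$.*

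*Proof.* Use a plan that attains $J(R)$. Both $S$ and $\hat S$ are sums of i.i.d. contributions from the cells, each bounded by a constant times the number of readings in its cell.

A cell holds exactly one source with probability $(1+o(1))m/L$. Such a cell contributes $v$ to $\hat S$ if the source has an early reader, and $\beta(t)jv$ if it has only $j$ late readers. The event that a cell holds several sources contributes $O(m^2/L^2)$ to its second moments. Products of its means are of the same order. By (1),
$$\operatorname{Cov}(S,\hat S)=(J(R)+o(1))m,\qquad \operatorname{Var}(\hat S)=(J(R)+o(1))m .$$
The value is at least $2\operatorname{Cov}(S,\hat S)-\operatorname{Var}(\hat S)=(J(R)+o(1))m$.

Suppose expert $i$ reads $N_i$ sources and cites $k_i$ cells, and let $k=\sum_i k_i$. Her number is determined by a bounded number of counts, each at most $N_i$. So she needs $\log_2\binom L{k_i}+O(1+N_i)$ bits. With probability tending to one, $\sum_iN_i=O(m)$ and $k\le(R+o(1))m$. In that case
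$$\sum_i\log_2\binom L{k_i}\le\log_2\binom{nL}{k}\le k\log_2n+O(m\log\log n).$$
Thus the deliberation is cut off with vanishing probability. The centered versions of $S/\sqrt m$ and $\hat S/\sqrt m$ have bounded fourth moments, so the cutoff loses only $o(m)$ in value. ∎

### 4.2 No deliberation aggregates more efficiently

Our main result is that Theorem 1 cannot be improved.

**Theorem 2 (Citations are optimal).** *For every $c\ge0$, uniformly over all deliberations,*
$$\operatorname{Val}(\Pi)\le m\,\Phi(c)+c\,\frac{\mathbb E|\Pi|}{\log_2n}+o(m).$$
*In particular, if $\mathbb E|\Pi|\le(R+o(1))\,m\log_2n$, then $\operatorname{Val}(\Pi)\le(J(R)+o(1))\,m$.*

The proof is in the appendix, and its idea is as follows. Call a source *exposed* if the transcript raises the probability that one of its readers has read it from about $1/n$ to $n^{-o(1)}$. Each exposure costs $(1-o(1))\log_2n$ bits. For an unexposed source, the transcript acts only as if it had ruled out some fraction $t$ of the crowd as readers. We show that the part of such a source's contribution that is not linear in its number of readers stays unpredictable, even after summing over all sources.

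### 4.3 What explanations are worth

Taking $R=0$ forces $t=0$. Then nobody cites, and the supervisor multiplies the sum of the beliefs by $\beta(0)$.

**Corollary 1 (Short explanations add nothing to beliefs).** *Every deliberation of expected length $o(m\log n)$ has value at most*
$$m\,\mathbb E[v^2]\,\frac{(\mathbb E\lambda)^2}{\mathbb E[\lambda+\lambda^2]}+o(m),$$
*and one round of belief reports attains this value.*

**Example 1.** Let $|v|=1$ and let all sources have popularity $\lambda\le1$. With $u=(1-t)\lambda$, we have $C+B=1-e^{-t\lambda}/(1+u)$. Its slope as a function of $C$ is $u/(1+u)^2$, which decreases with $t$. So a single cutoff is optimal, and
$$J(R)=1-\frac{1-R}{1+\lambda+\ln(1-R)},\qquad 0\le R\le1-e^{-\lambda}.$$
The endpoints of this curve are the two benchmarks of Observation 1.

When popularity varies widely, beliefs lose almost everything, and information must be bought one source at a time.

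**Corollary 2 (The worst-case price is $\log_2 n$ bits per source).** *Let the weights be independent fair signs, and let $R\in[0,1]$.*

1. *One deliberation of length $(R+o(1))m\log_2n$ has value at least $(R-o(1))m$ under every fixed assignment of $m$ distinctly named sources to nonempty sets of readers.*
2. *For every $\varepsilon>0$ there is a distribution $\nu$ such that $\operatorname{Var}(S)\ge(1-\varepsilon-o(1))m$, but every deliberation of that length has value at most $(R+\varepsilon+o(1))m$.*

Finally, we return to the binary outcome of Section 3.3. If $p=\mathbb P(Y=1\mid\Pi)$, then $\mathbb E(2p-1)^2$ is the fraction of the prior Brier loss that the deliberation removes.

**Corollary 3 (Forecasting a binary outcome).** *Suppose $m\theta^2\to\tau\in(0,\infty)$, and put $x=\tau J(R)$. Every deliberation that never exceeds $(R+o(1))m\log_2n$ bits has $\mathbb E(2p-1)^2\le\min(x,1)+o(1)$. The citation deliberation has $\mathbb E(2p-1)^2\ge x/(1+x)-o(1)$.*

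## 5 Deliberation Mechanism

Suppose a principal eventually observes $Y=S+\text{noise}$, where the noise is independent of the evidence and has finite variance. Writing a bit costs an expert $c/\log_2n$, so a citation costs about $c$. If the supervisor forecasts $\hat Y$, the *surplus* is
$$\operatorname{Var}(Y)-\mathbb E(Y-\hat Y)^2-c\,\mathbb E|\Pi|/\log_2n .$$

The following mechanism uses the team payments of Groves (1973). It needs no knowledge of the information structure and no commitment by the supervisor.

1. Experts speak once, in order. Each writes any binary string, in a fixed self-delimiting code with logarithmic overhead.
2. The supervisor reads the board and reports $\hat Y$.
3. Up to fixed fees, the supervisor is paid $-(Y-\hat Y)^2$. Each expert is paid $-(Y-\hat Y)^2$ minus the writing costs of the other experts.

**Theorem 3 (Optimal surplus).** *No mechanism, under any behavior of the experts, creates surplus above $m\Phi(c)+o(m)$. For every choice of $\varepsilon_n>0$, the mechanism above has a Bayes–Nash $\varepsilon_n$-equilibrium with surplus $m\Phi(c)+o(m)$.*

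*Proof.* Given any mechanism and any strategies, place all expert messages on the board and make all randomness public. The result is a deliberation, so Theorem 2 gives the upper bound.

In our mechanism, a unilateral deviation changes the deviator's expected utility by exactly the change in surplus. So any profile within $\varepsilon_n$ of the supremum of the surplus is an $\varepsilon_n$-equilibrium. The citation deliberation is available, with coding overhead $o(m\log n)$. By Theorem 1, applied with the cutoffs that attain $\Phi(c)$, the supremum is at least $m\Phi(c)-o(m)$. ∎

The theorem does not rule out worse equilibria. Its use is to identify how much explanation a principal should want.

**Observation 2 (Some experts should not explain).** The derivative of $C+B$ vanishes at $t=1$, while $C'(1)>0$. So at any price $c>0$, every optimal cutoff is below one, and a positive fraction of the crowd should report only a number. In Example 1, no citations are worth buying once $c\ge\lambda/(1+\lambda)^2$.

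## 6 Alternative Deliberation Mechanisms

**Markets, Delphi Rounds and Follow-up Questions.** Trades, revised forecasts and predictions of other experts' reports are all deliberations, once written to finite precision. By Corollary 1, none of them improves on one round of beliefs until the experts have supplied order $m\log n$ bits.

**Trees and Automated Supervisors.** Srinivasan et al. (2025) suggest trees of supervisors, and language models that summarize rationales. An intermediary without evidence of its own can be simulated from the experts' messages and the coins. Theorem 2 therefore applies even if everything the intermediaries write is free. Such designs may reduce what each participant reads, but they cannot reduce what the experts must write.

**Counting Distinct Sources.** With $v\equiv1$, the target is the number of distinct sources read. Theorems 1 and 2 then show that the least mean squared error for this counting problem, using $Rm\log_2n$ bits on a blackboard, is $(C(1)-J(R)+o(1))m$.

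## 7 Conclusion and Future Work

In a large crowd with unknown overlap, the most efficient explanation is a citation. It costs $\log_2n$ bits, it should come from an early speaker, and no other use of the same number of bits does better.

Several questions remain. We do not know the tradeoff when sources are read by a constant fraction of the crowd, or whether the upper limit on $m$ in Assumption 2 is needed. The gap in Corollary 3 for strong evidence is open. It would also be useful to have payments under which the citation deliberation itself is a strict equilibrium.

## A Proofs

Sections A.1 to A.6 prove Theorem 2.

Fix $\delta\in(0,1/3)$ and integers $K,D\ge2$, and let $\Lambda$ be the largest popularity. Unless stated otherwise, implied constants may depend on $c,\delta,K,D,\nu$ and the law of $|v|$. The notation $o(\cdot)$ refers to $n\to\infty$ and is uniform over deliberations. Entropies are in nats. We use the standard bound $\mathrm{KL}(P\|Q)\ge\sum(\sqrt P-\sqrt Q)^2$.

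### A.1 Reduction to a finite problem

Add a Poisson number of dummy sources, with mean $(K-1)m$. They have popularity zero, and their names and weights are drawn as for real sources. Give the supervisor the list of names and weights of all $M$ sources, sorted by name. This can only raise the value.

Given the list, the popularities $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_M)$ are i.i.d. Each is zero with probability $1-1/K$ and is otherwise drawn from $\nu$. Let $X_{ia}$ indicate that expert $i$ reads source $a$, and let $T_a=\{i:X_{ia}=1\}$. Then $S=\sum_av_a\mathbf 1[T_a\ne\emptyset]$.

The list alone explains variance at most $K^{-2}\cdot Km\,\mathbb E[v^2]=m\,\mathbb E[v^2]/K$. Lists with $M>2Km$ contribute $o(m)$ to the remaining variance. By the law of total variance, it suffices to bound $\operatorname{Var}(\mathbb E[S\mid\Pi])$ for fixed coins and a fixed list with $M\le2Km$. We condition on these until Section A.6.

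Now $\Pi$ is a function of the matrix $X$. Each transcript corresponds to a product set $A_1\times\dots\times A_n$ of rows. This gives two independence properties.

- **(P1)** Given $(\Pi,\boldsymbol\lambda)$, the rows of $X$ are independent.
- **(P2)** Given $X$, the popularities are independent, and the law of $\lambda_a$ depends only on $T_a$.

### A.2 Weakening the dependence between sources

**Lemma 1 (Pinning).** *We may append some columns of $X$ to $\Pi$ so that $H(\Pi)$ grows by $o(M\ln n)$ and*
$$\mathcal I:=\sum_i\sum_{a\ne b}I(X_{ia};X_{ib}\mid\Pi,\boldsymbol\lambda)=O(M\ln^{3/2}n).$$

*Proof.* Draw sources $b_1,b_2,\dots$ uniformly and independently. Let $F_j$ be the average, over these draws, of $\sum_{i,a}H(X_{ia}\mid\Pi,\boldsymbol\lambda,T_{b_1},\dots,T_{b_j})$. Then $F_0=O(M\ln n)$ and $F_j\ge0$.

The decrement $F_j-F_{j+1}$ is at least $1/M$ times the average value of $\mathcal I$ after appending the first $j$ columns. For some $j\le M/\sqrt{\ln n}$, this decrement is at most $F_0\sqrt{\ln n}/M$. Fix draws that do at least as well as the average. Each appended column has entropy $O(\ln n)$. ∎

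From now on $\Pi$ includes these columns. This raises the value and preserves (P1) and (P2).

Fix $a\ne b$, put $\eta=2\Lambda n^{-\delta}$, and define
$$p_i=\mathbb P(X_{ia}=1\mid\Pi,\boldsymbol\lambda),\qquad p_i'=\mathbb P(X_{ia}=1\mid\Pi,\boldsymbol\lambda,X_{ib}),$$
$$d_i=|\min(p_i,\eta)-\min(p_i',\eta)|,\qquad \Delta_{ab}=\sum_id_i .$$
Let $I_i$ be the mutual information between $X_{ia}$ and $X_{ib}$ at the realized value of $(\Pi,\boldsymbol\lambda)$.

**Lemma 2 (Small probabilities are stable).** $\sum_{a\ne b}\mathbb E\Delta_{ab}^2=O(Mn^{-\delta/3})$.

*Proof.* First condition on $(\Pi,\boldsymbol\lambda)$. Let
$$q_i=\mathbb P(X_{ib}=1),\qquad u_i=\mathbb P(X_{ia}=X_{ib}=1),\qquad W_i=\min(u_i,2\eta)+2\eta q_i .$$
We have $\mathbb E(\sqrt{p_i'}-\sqrt{p_i})^2\le I_i$ and $(\sqrt{u_i}-\sqrt{p_iq_i})^2\le I_i$. The first inequality gives $\mathbb Ed_i^2\le4\eta I_i$. We claim also that $(\mathbb Ed_i)^2\le8I_iW_i$.

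- Suppose $p_i\le2\eta$. Then $\mathbb Ed_i\le\mathbb E|p_i'-p_i|=2|u_i-p_iq_i|\le\sqrt{8I_i(u_i+p_iq_i)}\le\sqrt{8I_iW_i}$.
- Suppose $p_i>2\eta$. Then $\mathbb Ed_i\le\eta\,\mathbb P(p_i'<\eta)$. This is at most $6I_i$, because $p_i'<\eta$ implies $(\sqrt{p_i'}-\sqrt{p_i})^2\ge\eta/6$. It is also at most $W_i$. Indeed, if $p_i'<\eta$ when $X_{ib}=0$, then $u_i>\eta$. Otherwise $\mathbb P(p_i'<\eta)\le q_i$.

By (P1) the $d_i$ are conditionally independent. Cauchy–Schwarz therefore gives
$$\mathbb E[\Delta_{ab}^2\mid\Pi,\boldsymbol\lambda]\le\Big(\sum_i\mathbb Ed_i\Big)^2+\sum_i\mathbb Ed_i^2\le\Big(8\sum_iW_i+4\eta\Big)\sum_iI_i .$$

Now remove the conditioning. Using $2^{\min(x,1)}\le1+x$ and (P1),
$$\mathbb E\,2^{\sum_i\min(u_i/2\eta,\,1)}\le\mathbb E\prod_i\Big(1+\frac{X_{ia}X_{ib}}{2\eta}\Big)\le e^{\Lambda^2/(2\eta n)}=O(1),$$
$$\mathbb E\,2^{\sum_iq_i}\le\mathbb E\prod_i(1+X_{ib})\le e^\Lambda .$$
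So $\sum_iW_i\le4\eta n^{\delta/2}$ except with probability $O(2^{-n^{\delta/2}})$. Since always $\Delta_{ab}\le n$,
$$\sum_{a\ne b}\mathbb E\Delta_{ab}^2=O(n^{-\delta/2}\,\mathcal I)+O(M^2n^22^{-n^{\delta/2}}).$$
Lemma 1 and $\ln M\le n^{o(1)}$ finish the proof. ∎

### A.3 An unpredictable residual for each source

Fix a source $a$, and call $\omega=(\Pi,\boldsymbol\lambda_{-a})$ its *context*. Let $f_i(x)$ be the probability that row $i$ lies in $A_i$ when its $a$-th entry is set to $x$ and its other entries are drawn according to $\boldsymbol\lambda_{-a}$. Put
$$r_i=\frac{f_i(1)}{n f_i(0)}\in[0,\infty].$$
This is a function of the context. It is well defined almost surely because $f_i(X_{ia})>0$. If $r_i=\infty$, then $i\in T_a$. When $\lambda_a>0$, Bayes' rule gives
$$\frac{p_i}{1-p_i}=\frac{\lambda_ar_i}{1-\lambda_a/n}.\tag{3}$$

Let $w_j=\mathbb E[\lambda_a^j(1-\lambda_a/n)^{n-j}]$, so that $\mathbb P(T_a=T)=w_{|T|}n^{-|T|}$. Let $\mathbb P_0$ be the law of the context given $T_a=\emptyset$. For contexts in which every $r_i$ is finite,
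$$\mathbb P(T_a=T,\ \omega)=w_{|T|}\,\mathbb P_0(\omega)\prod_{i\in T}r_i .\tag{4}$$

Let $\psi(r)$ equal $1$ for $r\le n^{-2\delta}$, equal $0$ for $r\ge n^{-\delta}$, and be linear in $\ln r$ in between. Put
$$\psi_i=\psi(r_i),\qquad y_i=r_i\psi_i\in[0,n^{-\delta}],\qquad\xi=\sum_iy_i,\qquad\Psi_T=\prod_{i\in T}\psi_i,$$
where $y_i=0$ if $r_i=\infty$. The quantity $1-\xi$ will play the role of the cutoff.

Let $g_j=\min\{1,(2-\xi)_+\}\cdot\big(1-j\,\beta(1-\xi)\big)$, where $\beta$ is evaluated at $1-\xi$ and $g_j=0$ for $\xi\ge2$. The formula for $\beta$ is smooth on $[-1,1]$, so $g_j$ is a Lipschitz function of $\xi$. Writing $e_j$ for the elementary symmetric polynomials, define
$$h(T)=\begin{cases}
\displaystyle\sum_{j=2}^D(j-1)\,g_j\frac{w_j}{w_0}\,e_j(y)&T=\emptyset,\\[2mm]
\displaystyle-\psi_i\sum_{j=2}^Dg_j\frac{w_j}{w_1}\,e_{j-1}(y_{-i})&T=\{i\},\\[2mm]
\Psi_T\,g_{|T|}&2\le|T|\le D,\\
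0&|T|>D.
\end{cases}$$
The *residual* of source $a$ is $Q_a=v_ah(T_a)$. It does not depend on $\lambda_a$.

**Lemma 3 (Properties of the residual).**

1. *$\mathbb E[Q_a\mid\omega]=0$, and $\mathbb E[Q_aX_{ia}\mid\omega]=0$ for every $i$.*
2. *$h=O(1)$. If the vectors $(\psi_i)$ and $(y_i)$ are replaced by other vectors $(\tilde\psi_i)$ and $(\tilde y_i)$ with the same ranges, the squared change in $h(T)$ is*
$$O\Big(\|y-\tilde y\|_1^2+\sum_{i\in T}(\psi_i-\tilde\psi_i)^2\Big).$$

*Proof.* If some $r_i=\infty$, then $\Psi_{T_a}=0$ and $Q_a=0$. Otherwise, by (4), we sum $h(T)$ against the weights $w_{|T|}\prod_{i\in T}r_i$.

The sets of size at least two that contain $i$ contribute $y_i\sum_jg_jw_je_{j-1}(y_{-i})$, which the singleton $\{i\}$ cancels. In the sum over all $T$, the term $g_jw_je_j(y)$ has coefficient $1$ from the sets of size $j$, coefficient $-j$ from the singletons, and coefficient $j-1$ from the empty set. This proves part 1.

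For part 2, $h$ vanishes when $\xi\ge2$ or $|T|>D$. Elsewhere, $h$ and its partial derivatives are bounded. ∎

### A.4 The residuals are nearly orthogonal

Let $s_a=v_a\big(\mathbf 1[T_a\ne\emptyset]-\mathbb P(T_a\ne\emptyset)\big)$.

**Lemma 4 (Cross terms are negligible).** $\sum_{a\ne b}\big|\mathbb E[(s_a-Q_a)(s_b-Q_b)]\big|=o(M)$.

*Proof.* We split each residual into a part controlled by (P1) and a part controlled by (P2). Define
$$G_a=Q_a\,\frac{\mathbf 1[\lambda_a=\Lambda]}{\mathbb P(\lambda_a=\Lambda\mid T_a)},\qquad Z_a=G_a-Q_a .$$
The denominator is bounded below when $|T_a|\le D$, so both variables are bounded. By (P2), $\mathbb E[Z_a\mid X,\boldsymbol\lambda_{-a}]=0$.

It follows that $G_a$, like $Q_a$, is orthogonal to $1$ and to every $X_{ia}$ given the context. Since $G_a$ vanishes unless $\lambda_a=\Lambda$, the same holds given $(\Pi,\boldsymbol\lambda)$.

For $a\ne b$ we have
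$$\mathbb E[s_as_b]=0,\qquad\mathbb E[Q_as_b]=\mathbb E[G_as_b],\qquad Q_aQ_b=G_aQ_b-Z_aG_b+Z_aZ_b .$$
So it suffices to handle two kinds of term. The first is $\mathbb E[G_aF]$, where $F$ is a bounded function of $(T_b,\Pi,\boldsymbol\lambda)$. The second is $\mathbb E[Z_aZ_b]$.

*Terms $\mathbb E[G_aF]$.* Condition on $(\Pi,\boldsymbol\lambda)$ with $\lambda_a=\Lambda$, and let $U=\{i:r_i<n^{-\delta}\}$. Then $G_a=G^\circ\cdot\mathbf 1[T_a\subseteq U]$, where $G^\circ$ depends only on $(X_{ia})_{i\in U}$. We may assume that $T_a\subseteq U$ has positive probability. By (P1), $G^\circ$ is then orthogonal to $1$ and to each $X_{ia}$ with $i\in U$.

Condition also on the rows outside $U$. For $i\in U$, the law of $(X_{ia},X_{ib})$ at $(x,x')$ is the product of its marginals plus $(-1)^{x+x'}\gamma_i$, where $\gamma_i$ is the covariance. Expanding the product of these laws writes $\mathbb E[G^\circ F]$ as a sum over subsets $A\subseteq U$.

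The term for $A$ is $\prod_{i\in A}\gamma_i$ times two factors. These are the averaged differences of $G^\circ$ and of $F$ in the coordinates of $A$, and each is $O(2^{|A|})$. The terms with $|A|\le1$ vanish by orthogonality. So with $\Gamma=\sum_{i\in U}|\gamma_i|$, the expectation is $O(e^{4\Gamma}-1-4\Gamma)$. It is also $O(1)$, and hence it is $O(\Gamma^2)$.

For $i\in U$, equation (3) gives $p_i\le\eta$. Therefore $|\gamma_i|=\mathbb E(p_i-p_i')_+\le\mathbb Ed_i$, and $\Gamma^2\le\mathbb E[\Delta_{ab}^2\mid\Pi,\boldsymbol\lambda]$. By Lemma 2, these terms sum to $o(M)$.

*Terms $\mathbb E[Z_aZ_b]$.* Let $\mathbb E_b$ and $\operatorname{Var}_b$ denote the mean and variance over $\lambda_b$ given $(X,\boldsymbol\lambda_{-b})$. By (P2) and $\mathbb E_aZ_a=\mathbb E_bZ_b=0$,
$$\mathbb E[Z_aZ_b\mid X]=\mathbb E\big[(Z_a-\mathbb E_bZ_a)(Z_b-\mathbb E_aZ_b)\mid X\big]=O\big(\sqrt{V_{ab}V_{ba}}\big),$$
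where $V_{ab}=\mathbb E[\operatorname{Var}_bQ_a\mid X]$. We prove three bounds:
$$\sum_{a\ne b}\mathbb E[V_{ab};\,T_a=\emptyset]=O(Mn^{-\delta/3}),\tag{5}$$
$$\sum_{a\ne b}\mathbb E[V_{ab}]=O(M\ln^{3/2}n),\tag{6}$$
$$\sum_{a\ne b}\mathbb E[V_{ab};\,T_b\ne\emptyset]=o(M).\tag{7}$$
These suffice. When $T_a$ or $T_b$ is empty, apply Cauchy–Schwarz with (5) and (6). When both are nonempty, use $\sqrt{V_{ab}V_{ba}}\le V_{ab}+V_{ba}$ and (7).

The variable $Q_a$ does not depend on $\lambda_a$ and vanishes for $|T_a|>D$. By (P2), we therefore lose only a constant factor by inserting $\mathbf 1[\lambda_a=\Lambda]$ in the definition of $V_{ab}$. We work on this event. We bound $\operatorname{Var}_bQ_a$ by the mean squared distance from $Q_a$ to a variable that does not depend on $\lambda_b$.

Define $r_i'$ like $r_i$, but with the $b$-th entry of the row held at its realized value $X_{ib}$. Let $\psi'$ and $y'$ be the corresponding vectors. They do not depend on $\lambda_b$, and (3) also relates $r_i'$ to $p_i'$. By (3), $y_i$ is an $O(1)$-Lipschitz function of $\min(p_i,\eta)$. So $\|y-y'\|_1=O(\Delta_{ab})$. Comparing $Q_a$ with its value at $(\psi',y')$, Lemmas 2 and 3 give (5).

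For large $n$, $\psi_i$ is a $1$-Lipschitz function of $\ln p_i$. Hence
$$p_i'(\psi_i-\psi_i')^2\le p_i'\min\{1,\ln^2(p_i'/p_i)\}=O\big((\sqrt{p_i'}-\sqrt{p_i})^2\big).$$
Thus $\mathbb E[X_{ia}(\psi_i-\psi_i')^2\mid\Pi,\boldsymbol\lambda]=O(I_i)$. The same comparison, together with Lemma 1, gives (6).

For (7), note that $T_b\ne\emptyset$ forces $\lambda_b>0$. Define $r_i''$ and $\psi_i''$ by replacing $\lambda_b$ with $\Lambda$, and compare $Q_a$ with its value at $(\psi'',y')$. The replacement reweights the law of row $i$ by a factor proportional to $e^{\zeta X_{ib}}$, with $\zeta=O(1)$. If $r_i\in\{0,\infty\}$, then $r_i''=r_i$. Otherwise
$$|\ln(r_i''/r_i)|=O(|q_i^1-q_i^0|),\qquad\text{where }q_i^x=\mathbb P(X_{ib}=1\mid X_{ia}=x,\Pi,\boldsymbol\lambda).$$
If $\psi_i''\ne\psi_i$, then $r_i=O(n^{-\delta})$, and so $p_i\le1/2$. Pinsker's inequality gives $I_i\ge2p_i(1-p_i)^2(q_i^1-q_i^0)^2$. Since $\psi$ has slope at most $1/(\delta\ln n)$ in $\ln r$,
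$$\mathbb E[X_{ia}(\psi_i-\psi_i'')^2\mid\Pi,\boldsymbol\lambda]=p_i(\psi_i-\psi_i'')^2=O(I_i/\ln^2n).$$
The sum in (7) is therefore $O(Mn^{-\delta/3}+\mathcal I/\ln^2n)=o(M)$. ∎

### A.5 The gain and the cost of one source

Call source $a$ *exposed* if $r_i>n^{-2\delta}$ for some $i\in T_a$. Let $t_a=(1-\xi)_+$, and write $\mathbb E_0$ for expectation under $\mathbb P_0$.

Below, $\varepsilon$ denotes a quantity that tends to zero when we let $n\to\infty$, then $K\to\infty$, and then $D\to\infty$. The convergence is uniform over sources and deliberations.

**Lemma 5 (Every source behaves as if it had a cutoff).**
$$K\,\mathbb E\big(\mathbf 1[T_a\ne\emptyset]-h(T_a)\big)^2\le\mathbb E_0[C(t_a)+B(t_a)]+\varepsilon,$$
$$K\,\mathbb P(a\text{ is exposed})\ge\mathbb E_0[C(t_a)]-\varepsilon .$$

*Proof.* We first show that $\xi$ is essentially at most one. By (4), $\mathbb E_0\prod_{i\in T}r_i\le n^{-|T|}$. Put $k=n^{\delta/2}$, so that $ky_i\le1/k$. Using $\ln(1+x)\ge x(1-x)$,
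$$\mathbb E_0\,e^{(k-1)\xi}\le\mathbb E_0\prod_i(1+kr_i)\le(1+k/n)^n\le e^k .$$
Hence $\mathbb E_0\,e^{(k-1)(\xi-1)}\le e$, and every moment of $(\xi-1)_+$ under $\mathbb P_0$ tends to zero.

For $1\le j\le D$ we have $Kw_j\to\bar w_j:=\mathbb E_\nu[\lambda^je^{-\lambda}]$. Also $0\le\xi^j/j!-e_j(y)\le n^{-\delta}\xi^{j-1}$. Since $\pi_j(t)=\bar w_j(1-t)^j/j!$, equation (4) gives, for any bounded function $F$ of the context,
$$K\,\mathbb E[\Psi_{T_a}F;\,|T_a|=j]=K w_j\,\mathbb E_0[F\,e_j(y)]=\mathbb E_0[F\,\pi_j(t_a)]+o(1).\tag{8}$$
Sum this over $1\le j\le D$ with $F=1$, and use (1) and $K\,\mathbb P(T_a\ne\emptyset)\to C(1)$. We obtain
$$K\,\mathbb E[1-\Psi_{T_a};\,1\le|T_a|\le D]=\mathbb E_0[C(t_a)]+\varepsilon .\tag{9}$$
If $\Psi_{T_a}<1$, then $a$ is exposed. This proves the second claim.

For the first claim, $h(\emptyset)=O(1/K)$ with a constant independent of $K$. So the event $T_a=\emptyset$ contributes $\varepsilon$. The event $|T_a|>D$ also contributes $\varepsilon$.

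For $1\le|T|\le D$, write $h(T)=\Psi_T\tilde h(T)$, with $\tilde h$ read off from the definition of $h$. Convexity gives
$$(1-h(T))^2\le(1-\Psi_T)+\Psi_T(1-\tilde h(T))^2 .$$
When $\xi\le1+o(1)$, we have $1-\tilde h(T)=\beta(t_a)|T|+\varepsilon$. For $|T|\ge2$ this is the definition of $g_j$. For singletons it follows from the identity
$$\sum_{j\ge1}(1-j\beta(t))\,\bar w_j\frac{(1-t)^{j-1}}{(j-1)!}=0,$$
which restates the definition of $\beta$. The terms of this series with $j>D$ have a uniformly small sum.

By (9), the term $1-\Psi_T$ contributes $\mathbb E_0[C(t_a)]+\varepsilon$. By (8) and (1), the other term contributes
$$\mathbb E_0\sum_{j\le D}\beta(t_a)^2j^2\pi_j(t_a)+\varepsilon=\mathbb E_0[B(t_a)]+\varepsilon .\qquad∎$$

**Lemma 6 (Exposure is expensive).** *For large $n$,*
$$\sum_a\mathbb P(a\text{ is exposed})\le\frac{H(\Pi)}{(1-3\delta)\ln n}.$$

*Proof.* Suppose $\lambda_a>0$ and $r_i>n^{-2\delta}$. By (3), the posterior $p_i$ exceeds the prior $\lambda_a/n$ by a factor $\Omega(n^{1-2\delta})$. The relative entropy between Bernoulli laws with means $p$ and $q$ is nonnegative and at least $p(\ln(p/q)-1)$. Therefore, for large $n$,
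$$I(X_{ia};\Pi\mid\boldsymbol\lambda)\ge(1-3\delta)\ln n\cdot\mathbb P(X_{ia}=1,\ r_i>n^{-2\delta}).$$
The entries of $X$ are independent given $\boldsymbol\lambda$. So the left sides sum to at most $I(X;\Pi\mid\boldsymbol\lambda)\le H(\Pi)$. ∎

### A.6 Proof of Theorem 2

By Lemma 3, $\mathbb E[Q_a\mid\Pi]=0$. Jensen's inequality and Lemma 4 give
$$\operatorname{Var}(\mathbb E[S\mid\Pi])\le\mathbb E\Big(\sum_a(s_a-Q_a)\Big)^2\le\sum_av_a^2\,\mathbb E\big(\mathbf 1[T_a\ne\emptyset]-h(T_a)\big)^2+o(M).$$
Put $\kappa=(1-3\delta)c$ and $\phi(v)=\max_t\{v^2(C(t)+B(t))-\kappa C(t)\}$. By Lemmas 5 and 6, the right side is at most
$$\frac1K\sum_a\big(\phi(v_a)+\kappa\,\mathbb E_0[C(t_a)]\big)+\frac{\varepsilon M}K\ \le\ \frac1K\sum_a\phi(v_a)+\frac{c\,H(\Pi)}{\ln n}+\frac{\varepsilon M}K .$$

The original transcripts form a prefix-free set. Together with Lemma 1, this gives $H(\Pi)\le\mathbb E|\Pi|\ln2+o(M\ln n)$. Now average over the list and the coins, using $\mathbb EM=Km$, and restore the terms set aside in Section A.1:
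$$\operatorname{Val}(\Pi)\le m\,\Phi(\kappa)+c\,\frac{\mathbb E|\Pi|}{\log_2n}+\varepsilon m .$$
Since $C\le1$, we have $\Phi(\kappa)\le\Phi(c)+3\delta c$. Taking $\delta$ small, then $D$ large, and then $K$ large proves the first statement. The second follows from (2). ∎

### A.7 Proof of Corollary 2

For part 1, hash the names into $L=\lceil m\ln n\rceil$ cells with the public coins. In turn, each expert cites one of her sources in each of her cells that is not yet on the board, choosing by name, and adds its sign. Stop after $\lceil Rm\rceil$ citations.

The count in Theorem 1 bounds the length. The set of cited sources is independent of the signs, so the value is at least the expected number of citations. The expected number of sources that share a cell is at most $m^2/L=o(m)$. So the expected number of citations is at least $(R-o(1))m$.

For part 2, let $\nu$ be uniform on $\{2,4,\dots,2^d\}$. Then $C(1)\ge1-1/d$, and
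$$B(t)\le\frac1d\cdot\frac{\big(\sum_\lambda\lambda e^{-t\lambda}\big)^2}{\sum_\lambda\lambda^2e^{-t\lambda}},$$
where the sums run over the support. Split the sum in the denominator as $A_1+A_2$, according to whether $t\lambda\le1$ or $t\lambda>1$.

In the numerator, the terms with $t\lambda\le1$ sum to at most twice the largest such $\lambda$, and hence to at most $2\sqrt{eA_1}$. The other terms sum to at most $\sqrt{A_2}$, by Cauchy–Schwarz and $\sum_{t\lambda>1}e^{-t\lambda}<1$. Therefore $B(t)\le(4e+1)/d<12/d$, and $J(R)\le R+12/d$. Choose $d\ge12/\varepsilon$ and apply Theorem 2. ∎

### A.8 Proof of Corollary 3

Let $P_u$ be the law of $\Pi$ when the weights have mean $u\in[-\theta,\theta]$, and let $N$ be the number of sources read. The score of the full evidence with respect to $u$ is $(S-uN)/(1-u^2)$. It differs from $S-\mathbb E_uS$ by $O(\theta\sqrt m)=O(1)$ in $L^2$.

The score of $\Pi$ is the conditional expectation of this score. Theorem 2 allows the law of the signs to vary with $n$. So the Fisher information of $P_u$ is at most $(J(R)+o(1))m$, uniformly in $u$.

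The curve $u\mapsto\sqrt{P_u}$ lies on the unit sphere, and its speed is half the square root of the Fisher information. Hence the angle $\alpha$ between $\sqrt{P_{-\theta}}$ and $\sqrt{P_\theta}$ is at most $\sqrt x+o(1)$. By Cauchy–Schwarz,
$$\mathbb E(2p-1)^2=1-\int\frac{2P_\theta P_{-\theta}}{P_\theta+P_{-\theta}}\le1-\Big(\int\sqrt{P_\theta P_{-\theta}}\Big)^2=\sin^2\alpha\le\min(x,1)+o(1).$$

For the lower bound, the coefficients in the citation deliberation do not depend on the signs. The calculation in Theorem 1 shows that, given $Y$, the statistic $\hat S$ has mean $(2Y-1)\theta m(J(R)+o(1))$ and variance $m(J(R)+o(1))$. The best linear predictor of $2Y-1$ from $\hat S$ therefore explains variance $x/(1+x)+o(1)$. The conditional expectation $2p-1$ explains at least as much. ∎
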